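\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Convergence of Eigenvector Expansions]{Convergence of Eigenvector Expansions of a Class of Analytic Operator Functions}
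\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{47A56, 47A70, 47B10, 35P10, 35Q61}
\keywords{Operator pencil, basis with parentheses, Keldysh theorem, photonic crystal}

\begin{abstract}
We find the exact condition on the singular values of $K$ under which the root vectors of $(I+K)H$, which are complete by Keldysh's theorem, always form an unconditional basis with parentheses. The underlying estimate holds for analytic operator functions and needs no spectral gaps. It yields convergent mode expansions for rational operator functions whose eigenvalues accumulate at the poles and at infinity. We apply this to absorptive photonic crystals with Lipschitz interfaces in up to three dimensions. In the scalar case the modes form an unconditional basis with parentheses of the whole energy space. For Maxwell's equations they do so in the invariant complement of the part that carries the static and plasmonic spectrum.
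\end{abstract}

\maketitle

\section{Introduction}
Waves in a dispersive and absorbing medium are described by a non-selfadjoint operator function with poles. For such functions Engstr\"om and Torshage \cite{ET17} studied branches of eigenvalues that accumulate at a pole. For a simple pole they obtained completeness and minimality of the corresponding root vectors, provided that the unperturbed operator is so large that the numerical range splits. Completeness allows a field to be approximated by modes, but it does not say that the expansion of the field in modes converges. It is the expansion that is used in photonics \cite{SWZ22}. It is understood for selfadjoint problems \cite{MM88,ELT17}, for homogeneous media \cite{CJR23}, and after discretization \cite{GLD19}. For inhomogeneous absorbing media the essential spectrum has been analysed \cite{FM22}, but we know of no convergence theorem in two or three dimensions.

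The obstacle is already present for the linear operator $(I+K)H$ to which \cite{ET17} reduces the problem. Here $H$ is an injective selfadjoint operator in a Schatten class, $K$ is compact, and $I+K$ is invertible. The root vectors are complete by Keldysh's theorem \cite{Kel71}. Conditions for convergence were given by Markus \cite{Mar62}, Katsnelson \cite{Kat67}, and Agranovich \cite{Agr80}, and the central result is the theorem of Markus and Matsaev \cite[Theorem 6.12]{Mar88}. It gives an unconditional basis with parentheses for a $q$-subordinate perturbation of an operator with $O(r^{1-q})$ eigenvalues of modulus below $r$. Later refinements \cite{Shk16,MoS18,MS16,MS26} also compare the perturbation with the gaps or the local density of the unperturbed spectrum. At a pole of a photonic crystal the perturbation is concentrated at an interface, and we have no such local information.

In this paper we show that none is needed. The root vectors of $(I+K)H$ form an unconditional basis with parentheses as soon as
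\begin{equation}\label{eq:crit}
\liminf_{N\to\infty}\frac1{\log N}\sum_{j\le N}s_j(K)<\infty ,
\end{equation}
and no weaker condition on the singular values suffices. The Markus--Matsaev hypothesis, in the form just quoted, implies $s_j(K)=O(1/j)$ and hence \eqref{eq:crit}. For a three-dimensional crystal we prove the bound $O(1/j)$ at every pole and at infinity, so the physical problem just meets the criterion. No assumption is made on the size of the coefficients or on the numerical range.

As in the method of Markus and Matsaev, the resolvent is estimated on suitable contours by means of a perturbation determinant. We do not create a gap in the spectrum. Instead, a Cayley transform gives a bounded determinant whose value at one point is controlled by a trace, and a projection lemma of Hall \cite{Hal37} then bounds it from below on most circles.

Section 2 fixes the terminology and contains the required form of Hall's lemma.

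In Section 3, we estimate the inverse of a bounded analytic operator function near infinity. The main results are Theorem \ref{thm:good} and the criterion in Theorem \ref{thm:keldysh}.

In Section 4, we turn to rational operator functions. Theorem \ref{thm:rat} states that the expansion associated with their linearization converges.

In Section 5, we verify the hypotheses for absorptive photonic crystals, including the full Maxwell system. The outcome is Theorem \ref{thm:crystal}.

\section{Preliminaries}
Hilbert spaces are complex and separable, and $C,c$ denote positive constants that may change from line to line. We write $s_j(K)$ for the singular values of $K$, $S_p$ for the Schatten class with norm $\|\cdot\|_p$, and $S_{p,\infty}$ for the class defined by $s_j(K)=O(j^{-1/p})$. By the min--max principle, $K\in S_{p,\infty}$ whenever $\|Kf\|\le\sum_i\|K_if\|$ for finitely many $K_i\in S_{p,\infty}$. For $X$ of finite rank put $\det_2(I+X)=\det(I+X)e^{-\tr X}$. Carleman's inequalities \cite[\S XI.6]{DS63} state that
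\begin{equation}\label{eq:carl}
|{\det}_2(I+X)|\le e^{\|X\|_2^2/2},\qquad
|{\det}_2(I+X)|\,\|(I+X)^{-1}\|\le e^{(1+\|X\|_2^2)/2}.
\end{equation}

Eigenvectors and associated vectors are called root vectors. They form a \emph{basis with parentheses} if the eigenvalues can be divided into finite groups whose Riesz projections $Q_k$ satisfy $\sum_kQ_kf=f$ for all $f$. The basis is \emph{unconditional} if these series converge in every order. By Orlicz's theorem, $\sum_kQ_kf$ converges unconditionally in norm if $\sum_k|\ip{Q_kf}{g}|<\infty$ for all $g$.

The \emph{density} of $\Rs\subset(1,\infty)$ is $\liminf_{t\to\infty}(\log t)^{-1}\int_{\Rs\cap(1,t)}dr/r$. A sequence is \emph{lacunary} if $r_{k+1}\ge2r_k$. Bounded operators $D_r$, $r\in\Rs$, are called \emph{negligible} if $D_r\to0$ strongly as $r\to\infty$ and $\sum_k|\ip{D_{r_k}f}{g}|<\infty$ for all $f,g$ and all lacunary sequences in $\Rs$. This property is preserved by sums and by multiplication with fixed bounded operators, and it holds if $\|D_r\|=O(r^{-1/2})$.

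The next lemma is a local version of Hall's lemma, and we follow its usual proof.

\begin{lem}\label{lem:hall}
Let $0<\theta_0\le\pi/4$, and let $g$ be analytic with $|g|\le1$ in
$\Omega=\{1/2<|z|<4,\ 0<\arg z<2\theta_0\}$. For $\tau>0$ let $\mathcal B$ be the set of $r\in(1,2)$ such that $|g(re^{i\theta})|<e^{-\tau}$ for some $\theta\in(0,\theta_0)$. Then
$|\mathcal B|\le C\tau^{-1}\log(1/|g(e^{i\theta_0})|)$, where $C$ depends only on $\theta_0$.
\end{lem}
\begin{proof}
We may assume $g(e^{i\theta_0})\ne0$. Then $v=-\log|g|\ge0$ is superharmonic. Let $\mathcal B'$ be a compact subset of the open set $\mathcal B$. Choose a step function $\theta(r)\in(0,\theta_0)$ such that the points $z_r=re^{i\theta(r)}$, $r\in\mathcal B'$, lie in a compact subset $\Lambda$ of $\{v>\tau\}$. With the Green function $G$ of $\Omega$ put
\[
U(z)=\int_{\mathcal B'}\frac{G(z,z_r)}{\Im z_r}\,dr .
\]
Write $y=\Im z$, $y'=\Im z_r$, and $s=\big||z|-r\big|$. Comparison with the Green function of the half-plane gives
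\[
\frac{G(z,z_r)}{y'}\le\frac1{2y'}\log\Big(1+\frac{4yy'}{|z-z_r|^2}\Big)
\le\frac{10y}{s^2+y^2}+\frac1y\log\Big(1+\frac{2y^2}{s^2}\Big).
\]
The first term on the right covers $y'\le y/2$, where $|z-z_r|\ge\max(s,y/2)$. The second covers $y'>y/2$, since $t^{-1}\log(1+at)$ decreases in $t$. Integration in $r$ shows that $U\le C_1$, an absolute constant. The function $U$ is harmonic off $\Lambda$ and vanishes on $\partial\Omega$, so $\tau U\le C_1v$ by the minimum principle. Finally, Hopf's lemma gives $G(e^{i\theta_0},z_r)\ge c\Im z_r$, whence $U(e^{i\theta_0})\ge c|\mathcal B'|$.
\end{proof}

\section{Bounded analytic operator functions}
Consider, for large $|\zeta|$, the operator function
\begin{equation}\label{eq:F}
F(\zeta)=I-\zeta H+L^*\Phi(\zeta)L .
\end{equation}
Here $H$ is a bounded normal operator in $\Hs$ with spectrum on finitely many rays from the origin, and $L:\Hs\to\mathcal K$ is bounded. The values of $\Phi$ are bounded operators in $\mathcal K$, and $\Phi$ is analytic at infinity. Let $E(a,b)$ be the spectral projection of $H$ for $\{h\ne0:a<1/|h|\le b\}$, and let $E_0$ be the orthogonal projection onto $\ker H$. We assume the following.
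\begin{itemize}
\item[(A)] For some $r_*\ge1$ and $p<\infty$, we have $HE(r_*,\infty)\in S_p$, and $LE(r_*,\infty)$ is compact.
\item[(B)] The operator $I+E_0L^*\Phi(\infty)LE_0$ is invertible.
\end{itemize}
Put
\begin{gather*}
R(\zeta)=(I-\zeta H)^{-1},\qquad M(\zeta)=LR(\zeta)L^*,\qquad M_0=LE_0L^*,\\
w_t=(I+t|H|)^{-1},\qquad \varepsilon(t)=\|L(I-E_0)w_t^{1/2}\|,\qquad m(t)=\|LE(t/4,8t)\|_2^2 .
\end{gather*}
By (A), $\varepsilon(t)\to0$ as $t\to\infty$, and by (B), $I+\Phi(\infty)M_0$ is invertible. If $R$ and $\Xi=(I+\Phi M)^{-1}\Phi$ exist at $\zeta$, then $F(\zeta)$ is invertible and
\begin{equation}\label{eq:krein}
F^{-1}-R=-RL^*\,\Xi\,LR .
\end{equation}

The rays containing the points $1/h$, $h\in\sigma(H)\setminus\{0\}$, are called singular. Fix $\theta_0\le\pi/4$ such that distinct singular rays make an angle of at least $3\theta_0$. For $t/2\le|\zeta|\le4t$ we have
\begin{equation}\label{eq:far}
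|1-\zeta h|\ge c(1+t|h|)\quad\text{if}\quad |h|\ge\frac4t,\ \text{ or }\ |h|\le\frac1{8t},\ \text{ or }\ |\arg\zeta h|\ge\theta_0 .
\end{equation}
Hence any part of $\sigma(H)\setminus\{0\}$ that satisfies one of these conditions contributes $O(\varepsilon(t)^2)$ to $M(\zeta)$ in norm.

\begin{lem}\label{lem:fred}
For large $|\zeta|$, the function $F^{-1}$ is meromorphic, with principal parts of finite rank.
\end{lem}
\begin{proof}
Let $t=|\zeta|$ and replace $H$ by $H(I-E(t/4,8t))$, which is a change of finite rank. Since $\|LE(t/4,8t)\|\le C\varepsilon(t)$, the new $M(\zeta)$ equals $M_0+O(\varepsilon(t)^2)$, so the new $F(\zeta)$ is invertible. Thus $F(\zeta)$ is Fredholm. It is invertible far out on any non-singular ray, and the analytic Fredholm theorem applies.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem:det}
Given $m_0$ and $\eta>0$, there is a constant $C$ with the following property. If $t$ is large and $m(t)\le m_0$, then for all $r\in[t,2t]$ outside a set of measure $\eta t$, the functions $R$ and $\Xi$ exist on the circle $|\zeta|=r$ and $\|\Xi\|\le C$ there.
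\end{lem}
\begin{proof}
At angular distance at least $\theta_0$ from the singular rays, $M=M_0+O(\varepsilon(t)^2)$ and $\Xi$ is bounded. It remains to treat one singular ray, which we rotate to the positive axis. Let $e_j$ be orthonormal eigenvectors, $He_j=\mu_j^{-1}e_j$, for all eigenvalues with $t/4<\mu_j\le8t$. There are finitely many. In the sector $t/2<|\zeta|<4t$, $|\arg\zeta|<2\theta_0$, we have $M=M_1+M_2$, where
\[
M_1(\zeta)=\sum_j\frac{\mu_j}{\mu_j-\zeta}\ip{\cdot}{Le_j}Le_j ,\qquad M_2=M_0+O(\varepsilon(t)^2).
\]
The function $\Psi=(I+\Phi M_2)^{-1}\Phi$ is analytic in the sector and bounded uniformly in $t$, and $I+\Phi M=(I+\Phi M_2)(I+\Psi M_1)$. So we must bound $(I+\Psi M_1)^{-1}$.

Let $\Im\zeta>0$, so that $\Im M_1\ge0$. Define
\[
Z=(I-iM_1)^{-1},\qquad Y=I-Z=-iM_1Z,\qquad X=(i\Psi-I)Y .
\]
Then $X$ and $Y$ have finite rank and $(I+\Psi M_1)Z=I+X$. Moreover,
$\Re Z=Z^*(I+\Im M_1)Z\ge Z^*Z$. This gives $\|Z\|\le1$ and
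\[
Y^*Y=I-2\Re Z+Z^*Z\le\Re Y .
\]
Hence $\|X\|_2^2\le b^2\Re\tr Y$, where $b$ is a bound for $\|i\Psi-I\|$. By \eqref{eq:carl}, the analytic function
\[
g={\det}_2(I+X)\exp\big(-\tfrac12b^2\tr Y\big)
\]
satisfies
\[
|g|\le1,\qquad \|(I+\Psi M_1)^{-1}\|\le\|(I+X)^{-1}\|\le e^{1/2}/|g| .
\]
At $\zeta_0=te^{i\theta_0}$ we have $\|M_1\|\le C\varepsilon(t)^2$ and $\|M_1\|_1\le Cm_0$. The same bounds hold for $Y$ and $X$, so $|g(\zeta_0)|\ge e^{-Cm_0}$ for large $t$. Apply Lemma \ref{lem:hall} to $g(tz)$ with $\tau$ large. Outside an arbitrarily small proportion of the radii $r\in[t,2t]$, we get $|g(re^{i\theta})|\ge e^{-\tau}$ for $0<\theta<\theta_0$.

For $\Im\zeta<0$ replace $i$ by $-i$. If $r$ is none of the $\mu_j$, the bound extends to $\zeta=r$ by continuity.
\end{proof}

\begin{lem}\label{lem:sq}
In Lemma \ref{lem:det} one can require in addition that
\begin{equation}\label{eq:sq}
\int_{-\pi}^{\pi}\big(\|LR(re^{i\theta})f\|^2+\|LR(re^{i\theta})^*f\|^2\big)\,d\theta\le C\|w_rf\|^2,\qquad f\in\Hs .
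\end{equation}
\end{lem}
\begin{proof}
If $E(t/4,8t)f=0$, this follows from \eqref{eq:far}. It therefore suffices to take $f$ in the span of the vectors $e_j$ of the previous proof, where $\|f\|\le C\|w_rf\|$. The measure $\nu=\sum_j\|Le_j\|^2\delta_{\mu_j/t}$ has mass at most $m_0$. By the Hardy--Littlewood inequality, outside an arbitrarily small proportion of the radii,
\[
\nu([r/t-s,r/t+s])\le Cs\qquad\text{for all }s>0 .
\]
For $l\ge-2$ let $E_l'$ project onto the $e_j$ with $2^{-l}\le|\mu_j-r|/t<2^{1-l}$. Then $\|LE_l'\|\le\|LE_l'\|_2\le C2^{-l/2}$. Consequently, both norms in the integrand are at most
\[
C\sum_l k_l(\theta)\|E_l'f\|,\qquad k_l(\theta)=\frac{2^{-l/2}}{2^{-l}+|\theta|}.
\]
Since $\int k_lk_{l'}\,d\theta\le C(1+|l-l'|)2^{-|l-l'|/2}$, Schur's test gives \eqref{eq:sq}.
\end{proof}

We say that $r$ is \emph{$C$-good} if $R$ and $\Xi$ exist on $|\zeta|=r$, $\|\Xi\|\le C$ there, and \eqref{eq:sq} holds.

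\begin{thm}\label{thm:good}
Assume {\rm(A)} and {\rm(B)}, and put
\[
\kappa_N=\frac1{\log N}\sum_{j\le N}s_j\big(LE(r_*,\infty)\big)^2 .
\]
\begin{itemize}
\item[(i)] If $\liminf\kappa_N<\infty$, then for some $C$ there are arbitrarily large $C$-good radii.
\item[(ii)] If $\sup\kappa_N<\infty$, then for every $\eta>0$ there is a $C$ such that the $C$-good radii have density at least $1-\eta$.
\end{itemize}
If $r$ is $C$-good, then
\begin{equation}\label{eq:main}
\int_{-\pi}^{\pi}\big|\ip{(F^{-1}-R)(re^{i\theta})f}{g}\big|\,d\theta\le C^2\|w_rf\|\,\|w_rg\| .
\end{equation}
\end{thm}
\begin{proof}
By (A), the rank of $E(r_*,t)$ is $O(t^p)$. Each point lies in five of the intervals $(2^{k-2},2^{k+3}]$. So, if $2^{k_0-2}\ge r_*$, Ky Fan's inequality gives
\[
\sum_{k=k_0}^nm(2^k)\le5\|LE(r_*,2^{n+3})\|_2^2\le5\sum_{j\le C2^{pn}}s_j\big(LE(r_*,\infty)\big)^2 .
\]
The right side is $O(n)$ for infinitely many $n$ in case (i), and for all $n$ in case (ii). For such $n$, at most $Cn/m_0$ of the indices $k$ satisfy $m(2^k)>m_0$. Choose $m_0$ large and apply Lemmas \ref{lem:det} and \ref{lem:sq} with $t=2^k$ for the other indices. This proves (i) and (ii). The estimate \eqref{eq:main} follows from \eqref{eq:krein}, \eqref{eq:sq}, and the Cauchy--Schwarz inequality.
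\end{proof}

\begin{cor}\label{cor:mom}
Let $r$ run through the $C$-good radii, and define
\[
I_n(r)=\frac1{2\pi i}\oint_{|\zeta|=r}\zeta^{-n}F(\zeta)^{-1}d\zeta .
\]
Then $|H|^{1/2}I_0(r)|H|^{1/2}+|H|H^{-1}E(0,r)$ is negligible. Uniformly in $n\ge1$,
\[
\|I_n(r)\|=O(r^{1-n}),\qquad \|I_n(r)|H|^{1/2}\|+\||H|^{1/2}I_n(r)\|=O(r^{1/2-n}).
\]
\end{cor}
\begin{proof}
With $R$ in place of $F^{-1}$, the integral equals $-H^{-1}E(0,r)$ for $n=0$ and $H^{n-1}(I-E(0,r))$ for $n\ge1$. The bounds for $n\ge1$ now follow from \eqref{eq:main} and $\|w_r|H|^{1/2}\|\le r^{-1/2}$. Let $D_r$ be the operator in the first claim and $\phi(x)=x^{1/2}/(1+x)$. By \eqref{eq:main},
\[
|\ip{D_rf}{g}|\le C\|\phi(r|H|)f\|\,\|\phi(r|H|)g\| .
\]
It remains to note that $\phi(r|H|)\to0$ strongly, and that $\sum_k\phi(r_kx)^2$ is bounded uniformly in $x\ge0$ for lacunary $(r_k)$.
\end{proof}

We can now decide when the complete system in Keldysh's theorem is a basis.

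\begin{thm}\label{thm:keldysh}
Let $\sigma_1\ge\sigma_2\ge\dots$ tend to zero. Consider all operators $(I+K)H$ such that $s_j(K)\le\sigma_j$, $I+K$ is invertible, and $H$ is an injective normal operator in some $S_p$, $p<\infty$, with spectrum on finitely many rays from the origin. The following are equivalent.
\begin{itemize}
\item[(i)] $\liminf_{N\to\infty}(\log N)^{-1}\sum_{j\le N}\sigma_j<\infty$.
\item[(ii)] The root vectors of every such operator form an unconditional basis with parentheses.
\item[(iii)] The root vectors of every such operator with $H\ge0$ form a basis with parentheses.
\end{itemize}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Put $K'=(I+K)^{-1}-I$, so that $s_j(K')\le C\sigma_j$, and let $K'=U|K'|$ be its polar decomposition. Then $K'=L^*\Phi L$ with
\[
Lf=(|K'|^{1/2}f,|K'^*|^{1/2}f),\qquad \Phi=\begin{bmatrix}0&0\\U&0\end{bmatrix},
\]
and $\sum_{j\le N}s_j(L)^2\le2\sum_{j\le N}s_j(K')$. Hence Theorem \ref{thm:good}(i) applies to $F(\zeta)=I+K'-\zeta H$, with $E_0=0$. Let $r$ be $C$-good. Since $I-\zeta(I+K)H=(I+K)F(\zeta)$, the Riesz projection of $(I+K)H$ for the eigenvalues of modulus greater than $1/r$ is
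\[
P_r=-\frac1{2\pi i}\oint_{|\zeta|=r}F(\zeta)^{-1}H\,d\zeta=E(0,r)+D_r ,
\]
where, by \eqref{eq:krein},
\[
|\ip{D_rf}{g}|\le C\int_{-\pi}^\pi\|LR\,rHf\|\,\|LR^*g\|\,d\theta .
\]

Write $f=f'+f''$ with $f'=E(r/2,2r)f$, and split $g$ in the same way. On the circle, $\|R\,rHf''\|\le2\|f\|$ and $\|LR^*g''\|\le C\varepsilon(r)\|g\|$. At angular distance at least $s$ from the singular rays, $\|LR^*\|\le C\varepsilon(r)/s$. Using \eqref{eq:sq} on the remaining arcs and taking $s=\varepsilon(r)^{2/3}$, we obtain
\[
\int_{-\pi}^\pi\|LR^*g\|\,d\theta\le C\big(s^{1/2}+\varepsilon(r)/s\big)\|g\|\le C\varepsilon(r)^{1/3}\|g\| .
\]
We estimate the pairs $(f'',g)$ and $(f',g'')$ with these bounds and \eqref{eq:sq}, and the pair $(f',g')$ with \eqref{eq:sq} alone. The result is
\[
|\ip{D_rf}{g}|\le C\|f'\|\,\|g'\|+C\varepsilon(r)^{1/3}\|f\|\,\|g\| .
\]
Choose $C$-good radii with $r_{k+1}\ge4r_k$ and $\sum_k\varepsilon(r_k)^{1/3}<\infty$. The projections $E(r_k/2,2r_k)$ are mutually orthogonal, so $\sum_k|\ip{D_{r_k}f}{g}|<\infty$. Therefore $P_{r_k}\to I$ weakly and $\sum_k|\ip{(P_{r_{k+1}}-P_{r_k})f}{g}|<\infty$. Orlicz's theorem gives (ii).

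(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). We use a weighted shift, as is customary in such counterexamples. Suppose that (i) fails. Then all $\sigma_j$ are positive, and
\[
\ell_n=\inf_{N\ge n}\frac1{\log(N+1)}\sum_{j\le N}\sigma_j
\]
increases to infinity. Put $h_1=1$ and $h_{n+1}=h_n\exp(-\sigma_n\ell_n^{-1/2})$. Then $h_{n+1}\le(n+1)^{-\sqrt{\ell_n}}$. In an orthonormal basis define $He_n=h_ne_n$ and $Ke_n=\sigma_ne_{n+1}$. Then $H\in S_1$, $s_j(K)=\sigma_j$, and $I+K$ is invertible because $K$ is quasinilpotent.

The compact operator $(I+K)H$ is lower triangular, with the simple eigenvalues $h_n$. The Riesz projection $P$ of a finite set of them is also lower triangular, with diagonal entry $1$ at the indices in the set and $0$ elsewhere. Let $n$ be the largest index in the set. The $(n+1,n)$ entry of the identity $P(I+K)H=(I+K)HP$ gives
\[
\ip{Pe_n}{e_{n+1}}=\frac{\sigma_nh_n}{h_n-h_{n+1}}\ge\ell_n^{1/2}.
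\]
Hence the partial sum projections are unbounded for every grouping. By the Banach--Steinhaus theorem, (iii) fails.
\end{proof}

\section{Rational operator functions}
Let $\Cs$ be a closed, densely defined operator from $\Hs$ to $\Hs'$, and put $A=\Cs^*\Cs$. Let $B_1,\dots,B_N\ge0$ be bounded operators in $\Hs$, and let $c_j\ge0$, $d_j>0$. We study
\begin{equation}\label{eq:T}
T(\omega)=A-\omega^2-\sum_{j=1}^N\tau_j(\omega)B_j,\qquad
\tau_j(\omega)=\frac{\omega^2}{c_j-id_j\omega-\omega^2},
\end{equation}
which is the form considered in \cite[Section 5]{ET17}. The poles of the $\tau_j$ lie in the open lower half-plane. Throughout, they are assumed to be simple and pairwise distinct. We also assume the following.
\begin{itemize}
\item[(W)] The non-zero spectrum of $A$ consists of eigenvalues which, repeated according to multiplicity, satisfy $\lambda_j\ge cj^{2/3}$.
\end{itemize}
The kernel of $A$ may be infinite dimensional. Let $\Vs$ be the domain of $\Cs$ with the graph inner product, and let $J:\Vs\to\Hs$ be the inclusion. The form of $T(\omega)$ is represented in $\Vs$ by
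\[
\widehat T(\omega)=I-J^*\Big(1+\omega^2+\sum_j\tau_j(\omega)B_j\Big)J .
\]

We use the standard linearization by auxiliary fields; compare \cite{Tip98,ELT17}. Put $\Hs_j=\overline{\ran B_j}$ and
\[
O_j=\begin{bmatrix}0&\sqrt{c_j}\\ \sqrt{c_j}&-id_j\end{bmatrix},\qquad v=\begin{bmatrix}0\\1\end{bmatrix},\qquad\text{so that}\quad \tau_j(\omega)=\omega\,v^*(O_j-\omega)^{-1}v .
\]
In the \emph{energy space} $\Es=\Hs\oplus\Hs'\oplus\bigoplus_j(\C^2\otimes\Hs_j)$ define
\[
\As=\begin{bmatrix}0&\Cs^*&V^*\\ \Cs&0&0\\ V&0&O\end{bmatrix},\qquad
O=\bigoplus_jO_j\otimes I,\qquad Vu=(v\otimes B_j^{1/2}u)_j .
\]
Then $\As=\As_0-i\Gamma$, where $\As_0$ is selfadjoint and $\Gamma\ge0$ is bounded and acts only on the third component. In particular, $e^{-it\As}$, $t\ge0$, is a contraction semigroup.

\begin{lem}\label{lem:res}
If $\omega\neq0$ is not a pole and $\widehat T(\omega)$ is invertible, then
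\begin{equation}\label{eq:res}
(\As-\omega)^{-1}=\diag\big(0,-\omega^{-1},(O-\omega)^{-1}\big)+\omega\,U(\omega)\widehat T(\omega)^{-1}\widetilde U(\omega).
\end{equation}
Here, with $\Cs^\dagger$ the adjoint of the bounded operator $\Cs:\Vs\to\Hs'$,
\begin{align*}
U(\omega)u&=\big(Ju,\ \omega^{-1}\Cs u,\ -(O-\omega)^{-1}VJu\big),\\
\widetilde U(\omega)(f,h,o)&=J^*f+\omega^{-1}\Cs^\dagger h-J^*V^*(O-\omega)^{-1}o .
\end{align*}
\end{lem}
\begin{proof}
The last two rows of $(\As-\omega)(u,h',o')=(f,h,o)$ give $h'=(\Cs u-h)/\omega$ and $o'=(O-\omega)^{-1}(o-Vu)$. Since $\Cs^\dagger\Cs=I-J^*J$, the first row, together with the condition that $h'$ lies in the domain of $\Cs^*$, is equivalent to $\widehat T(\omega)u=\omega\widetilde U(\omega)(f,h,o)$.
\end{proof}

\begin{defn}\label{def:adm}
Let $\delta$ be a pole of $\tau_l$. Put $H=J^*B_lJ$, with spectral projections denoted as in Section 3. The pole is \emph{regular} if the compression of $\widehat T+\tau_lH$ to $\ker H$ is invertible at $\delta$. It is \emph{admissible} if it is regular and there is an orthogonal projection $\Theta$ in $\Hs$, possibly $\Theta=I$, such that:
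\begin{itemize}
\item[(a)] $\Theta$ commutes with all $B_j$, and $B_j=b_jI$ on $\ker\Theta$, with $b_l>0$;
\item[(b)] $HE(r_*,\infty)\in S_p$ and $\Theta JE(r_*,\infty)\in S_{2,\infty}$ for some $r_*\geq1$ and $p<\infty$.
\end{itemize}
\end{defn}

A pole of $\tau_l$ is regular whenever all $B_j$ vanish on $\ker B_l$, in particular if $N=1$. Indeed, the compression then has the form $\|\Cs u\|^2-\delta^2\|u\|^2$. Its numerical range lies on the segment from $1$ to $-\delta^2$, and this segment misses $0$.

For an admissible pole put $\varphi=(1+\omega^2+\sum_{j\ne l}\tau_jb_j)/b_l$, or $\varphi=0$ if $\Theta=I$. The function $\zeta=\tau_l+\varphi$ has a simple pole at $\delta$, and we use it as a local coordinate. The operator function
\[
\Phi=\varphi B_l-\Big(1+\omega^2+\sum_{j\ne l}\tau_jB_j\Big)
\]
is analytic at $\delta$, and $\Phi=\Theta\Phi\Theta$ by (a). Therefore
\begin{equation}\label{eq:loc}
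\widehat T=I-\zeta H+L^*\Phi L,\qquad L=\Theta J .
\end{equation}
This has the form \eqref{eq:F}, with (A) and (B) satisfied and $\sup\kappa_N<\infty$. For large $r$ let $\gamma_\delta(r)$ be the small, nearly circular curve around $\delta$ on which $|\zeta|=r$.

\begin{lem}\label{lem:pole}
Let $\delta$ be an admissible pole and $\eta>0$. In a punctured neighbourhood of $\delta$, the spectrum of $\As$ is discrete. For $r$ in a set of density at least $1-\eta$, the curve $\gamma_\delta(r)$ lies in the resolvent set of $\As$, and the Riesz projection for its interior is
\[
P_r^\delta=\Pi\otimes WE(r,\infty)W^*+D_r .
\]
Here $D_r$ is negligible, $\Pi$ is the Riesz projection of $O_l$ at $\delta$, and $W:\Vs\to\Hs_l$ is a fixed partial isometry.
\end{lem}
\begin{proof}
Discreteness follows from Lemmas \ref{lem:fred} and \ref{lem:res}. Let $r$ run through the $C$-good radii for \eqref{eq:loc} given by Theorem \ref{thm:good}(ii). The operator $\beta=B_l^{1/2}J:\Vs\to\Hs_l$ has dense range. So $\beta=WH^{1/2}$ with $WW^*=I$ and $WE_0=0$.

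The residues of $\zeta$, $U$, and $\widetilde U$ at $\delta$ are
\[
a=-\delta\,v^*\Pi v\neq0,\qquad \Pi v\otimes\beta,\qquad v^*\Pi\otimes\beta^* .
\]
Hence $X=-\zeta\omega\frac{d\omega}{d\zeta}U$ and $Y=\zeta^{-1}\widetilde U$ are analytic at $\zeta=\infty$. Their Taylor coefficients $X_n,Y_n$ in powers of $1/\zeta$ grow at most geometrically, and
\[
X_0=\delta\,\Pi v\otimes\beta,\qquad Y_0=a^{-1}v^*\Pi\otimes\beta^* .
\]
We integrate \eqref{eq:res} over $\gamma_\delta(r)$ and pass to the variable $\zeta$, which reverses the orientation. This gives
\[
P_r^\delta=\Pi\otimes I-\sum_{n,n'\ge0}X_nI_{n+n'}(r)Y_{n'} .
\]
Both $X_0$ and $Y_0$ contain a factor $H^{1/2}$. So, by Corollary \ref{cor:mom}, the terms with $n+n'\ge1$ add up to $O(r^{-1/2})$. Since $\Pi$ has rank one, $\delta a^{-1}\Pi vv^*\Pi=-\Pi$. Therefore $-X_0I_0Y_0=\Pi\otimes\beta I_0\beta^*$. By the same corollary, this equals $-\Pi\otimes WE(0,r)W^*$ up to a negligible family.
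\end{proof}

\begin{lem}\label{lem:inf}
Let $\eta>0$. Outside a large disc, the spectrum of $\As$ is discrete. For $r$ in a set of density at least $1-\eta$, the circle $|\omega|=r$ lies in the resolvent set of $\As$, and the Riesz projection $P_r^\infty$ for its interior differs from $\mathbf 1_{[-r,r]}(\As_0)$ by a negligible family.
\end{lem}
\begin{proof}
Put $\chi=\mathbf 1_{(-1,1)}(\As_0)$, $W_0=(I-\As_0)\chi$, $H=(\As_0+W_0)^{-1}$, and $\Sigma=\operatorname{sgn}H$. Then $\As=H^{-1}-L_0^*\Phi_0L_0$, where $L_0x=(\Gamma^{1/2}x,\chi x)$ and $\Phi_0=\diag(i,W_0)$. Define
\[
F(\omega)=I-\omega H-\Sigma|H|^{1/2}L_0^*\Phi_0L_0|H|^{1/2}.
\]
Whenever $F(\omega)$ is invertible, $(\As-\omega)^{-1}=|H|^{1/2}F(\omega)^{-1}|H|^{1/2}\Sigma$. The function $F$ has the form \eqref{eq:F}, with $E_0=0$ and
\[
Lx=(L_0|H|^{1/2}x,\ L_0|H|^{1/2}\Sigma x),\qquad \Phi=\begin{bmatrix}0&0\\-\Phi_0&0\end{bmatrix}.
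\]

The operator $\As_0$ is a bounded perturbation of $\left[\begin{smallmatrix}0&\Cs^*\\ \Cs&0\end{smallmatrix}\right]\oplus0$, whose non-zero spectrum is $\{\pm\lambda_j^{1/2}\}$. If two selfadjoint operators differ by an operator of norm $b$, then the spectral subspace of the first for $[s,t]$ has dimension at most that of the second for $[s-b,t+b]$. By (W), the rank of $E(r_*,r)$ is therefore $O(r^3)$ for large fixed $r_*$. That is, $HE(r_*,\infty)\in S_{3,\infty}$.

Let $x\in\ran E(r_*,\infty)$. Then $\chi x=0$ and $x=\As_0Hx$. The third row of $\As_0$ is bounded, so $\|\Gamma^{1/2}x\|\le C\|Hx\|$. Consequently $\|Lx\|\le C\||H|^{3/2}x\|$, and $LE(r_*,\infty)\in S_{2,\infty}$. Now Lemma \ref{lem:fred}, Theorem \ref{thm:good}(ii), and Corollary \ref{cor:mom} apply, with $P_r^\infty=-|H|^{1/2}I_0(r)|H|^{1/2}\Sigma$.
\end{proof}

Let $\Delta_r$ be the part of the disc $|\omega|<r$ that lies outside all the curves $\gamma_\delta(r)$. As $r\to\infty$, these regions exhaust the complement of the poles.

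\begin{thm}\label{thm:rat}
Assume {\rm(W)}, and assume that all poles are admissible. For every $\eta>0$ there is a set $\Rs$ of density at least $1-\eta$ with the following properties.
\begin{itemize}
\item[(i)] For $r\in\Rs$, the boundary of $\Delta_r$ lies in the resolvent set of $\As$. The Riesz projections $P_r$ for $\Delta_r$ converge strongly to $I$ as $r\to\infty$ in $\Rs$.
\item[(ii)] Let $(r_k)_{k\ge0}$ be any lacunary sequence in $\Rs$, and put $Q_0=P_{r_0}$ and $Q_k=P_{r_k}-P_{r_{k-1}}$. For $k\ge1$ the range of $Q_k$ is spanned by finitely many root vectors, and
\begin{equation}\label{eq:exp}
x=\sum_{k\ge0}Q_kx\qquad\text{unconditionally, for all }x\in\Es .
\end{equation}
\item[(iii)] If $A$ has compact resolvent, then $\ran Q_0$ is spanned by $\ker\As$ and finitely many further root vectors. Thus, with $\ker\As$ as one block, the root vectors of $\As$ form an unconditional basis with parentheses of $\Es$.
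\end{itemize}
\end{thm}
\begin{proof}
Let $\Rs$ be the intersection of the sets in Lemmas \ref{lem:pole} and \ref{lem:inf}, taken with $\eta/(2N+1)$, with a bounded part removed. Since $P_r=P_r^\infty-\sum_\delta P_r^\delta$, we have
\[
P_r=I-\sum_iG_iE^{(i)}(r)G_i'+D_r .
\]
The sum is finite, the operators $G_i,G_i'$ are fixed, and $D_r$ is negligible. For each $i$, the $E^{(i)}(r)$ are orthogonal projections that decrease to zero. This proves (i), and it shows that $\sum_k|\ip{Q_kx}{y}|<\infty$. The spectrum in $\overline{\Delta_{r_k}}\setminus\Delta_{r_{k-1}}$ is discrete, so (ii) follows from Orlicz's theorem.

In case (iii), $J$ is compact and $\widehat T(i)\ge I$. Hence $\widehat T^{-1}$ is meromorphic off the poles, with principal parts of finite rank. By \eqref{eq:res}, the resolvent of $\As$ has finitely many poles in $\Delta_{r_0}$, and its residues at the non-zero ones have finite rank. A pole at $0$ is simple, because $\|(\As-is)^{-1}\|\le1/s$ for $s>0$.
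\end{proof}

\begin{cor}\label{cor:2d}
Suppose that $(A+I)^{-1}\in S_{1,\infty}$ and that the poles are regular. Then all conclusions of Theorem \ref{thm:rat} hold. In particular, for $N=1$ they hold for every bounded $B_1\ge0$ and all $c_1\ge0$, $d_1>0$ with $d_1^2\ne4c_1$.
\end{cor}
\begin{proof}
We have $J\in S_{2,\infty}$, so we may take $\Theta=I$.
\end{proof}

\section{Application to absorptive photonic crystals}
Let $n\le3$, and let the torus $\T^n$ be divided, up to a null set, into finitely many disjoint open Lipschitz sets $\Omega_m$ with characteristic functions $\chi_m$. In $\Omega_m$ the permittivity is a finite, possibly empty, Drude--Lorentz sum
\[
\epsilon(x,\omega)=a_m+\sum_\ell\frac{b_{m\ell}}{c_{m\ell}-id_{m\ell}\omega-\omega^2},\qquad a_m,\,b_{m\ell},\,d_{m\ell}>0,\quad c_{m\ell}\ge0 .
\]
Fix a Bloch vector $\kk\in\mathbb R^n$, and form the differential operators with $\nabla_\kk=\nabla+i\kk$. We treat the two problems
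\begin{align}
-\Delta_\kk u-\omega^2\epsilon u&=0,&& n=1,2,3,\tag{S}\\
\curl_\kk\curl_\kk u-\omega^2\epsilon u&=0,&& n=2,3.\tag{M}
\end{align}
Problem (S) is the one in \cite[Section 6]{ET17}, and (M) is Maxwell's system. Let $\Hs$ be $L^2$ with the weight $a=\sum_ma_m\chi_m$, and let $\Hs'$ be unweighted $L^2$. With $\Cs=\nabla_\kk$ or $\Cs=\curl_\kk$, and $B_{m\ell}=(b_{m\ell}/a_m)\chi_m$, both problems take the form \eqref{eq:T}. For (M), up to unimodular factors, the components of $\Es$ are the electric field, the magnetic field, and the oscillator variables. A pole belonging to $\Omega_m$ is regular if it is not in the spectrum of the crystal in which $\Omega_m$ is replaced by a perfect conductor, meaning that $u=0$ in $\Omega_m$.

For $n=3$ the inclusion of $H^1$ in $L^2$ does not belong to $S_{2,\infty}$. The point of the next lemma is that the relevant operators behave as if they acted on the two-dimensional interface.

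\begin{lem}\label{lem:sv}
Let $D\subset\T^n$ be an open Lipschitz set and $D^c=\T^n\setminus\overline D$.
\begin{itemize}
\item[(i)] The restriction map from $\{w\in H^1(\T^n):\Delta w\in L^2(D^c)\}$, with its natural norm, to $L^2(D^c)$ belongs to $S_{2,\infty}$.
\item[(ii)] The form $\int_Dw\cdot\overline{\nabla_\kk\phi}$, for $w\in H^1(\T^n)^n$ with $\operatorname{div}_\kk w=0$ and $\phi\in H^1(\T^n)$, is represented by an operator in $S_{2,\infty}$.
\end{itemize}
\end{lem}
\begin{proof}
For $n\le2$ both claims follow from the fact that the inclusion of $H^1$ in $L^2$ is in $S_{2,\infty}$. Let $n=3$ and let $\ell_0$ be a small negative power of $2$. It suffices to obtain a bound $O(\ell_0)$ after imposing $O(\ell_0^{-2})$ linear conditions.

(i) Start from the dyadic cubes of side $1/4$. Subdivide a cube as long as its side exceeds $\ell_0$ and its concentric double meets $\partial D$. Among the final cubes, $O(\ell^{-2})$ have side $\ell$. On each cube $q$ of side $\ell_0$ we require $w$ to have mean zero. Then $\|w\|_q\le C\ell_0\|\nabla w\|_q$, where the norms are those of $L^2(q)$.

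Each final cube $q\subset D^c$ of side $\ell>\ell_0$ is divided into $O((\ell/\ell_0)^{3/2})$ equal cubes of side at most $(\ell\ell_0)^{1/2}$. On each of them we require $w$ to be orthogonal to the affine functions. The Poincar\'e inequality and interior regularity give
\[
\|w\|_q\le C\ell\ell_0\|\nabla^2w\|_q\le C\ell_0\big(\|\nabla w\|_{\frac32q}+\|\Delta w\|_{\frac32q}\big).
\]
The cubes $\frac32q$ lie in $D^c$ and have bounded overlap. Summing the squares gives the bound $O(\ell_0)$. The number of conditions is at most $C\sum_{\ell\ge\ell_0}\ell^{-2}(\ell/\ell_0)^{3/2}=O(\ell_0^{-2})$, the sum being over dyadic $\ell$.

(ii) Let $\psi$ be a cut-off function which equals $1$ near $\partial D$, is supported within distance $\ell_0$ of $\partial D$, and satisfies $|\nabla\psi|\le C/\ell_0$. Since $\operatorname{div}_\kk w=0$, the form does not change when $\phi$ is replaced by $\psi\phi$. Require $w$ and $\phi$ to have mean zero on each of the $O(\ell_0^{-2})$ dyadic cubes of side $\ell_0$ that meet the support of $\psi$. On the union of these cubes, $\|w\|\le C\ell_0\|w\|_{H^1}$ and $\|\nabla_\kk(\psi\phi)\|\le C\|\phi\|_{H^1}$.
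\end{proof}

\begin{lem}\label{lem:adm}
For both {\rm(S)} and {\rm(M)}, condition {\rm(W)} holds and every regular pole is admissible.
\end{lem}
\begin{proof}
Consider a pole belonging to $D=\Omega_m$. Then $H=bJ^*\chi_mJ$ with $b>0$, and $\Theta=1-\chi_m$ satisfies (a) in Definition \ref{def:adm}. Let $u\in\Vs\ominus\ker H$. Smooth fields supported in $D^c$ belong to $\ker H$, so
\begin{equation}\label{eq:ext}
-\Delta_\kk u=-au\quad\text{or}\quad\curl_\kk\curl_\kk u=-au\qquad\text{in }D^c,
\end{equation}
respectively. For (S), we have $J\in S_{3,\infty}$, which gives (W) and $H\in S_2$. The rest of (b) follows from \eqref{eq:ext} and Lemma \ref{lem:sv}(i).

We turn to (M). Let $\Ns=\nabla_\kk H^1(\T^n)$, and let $P_\Ns$ be the orthogonal projection of $\Hs$ onto $\Ns$. If one of the two arguments lies in $\Ns$, the inner products of $\Vs$ and $\Hs$ agree. By Fourier series, every $u\in\Vs$ has a linear decomposition
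\[
u=w+g,\qquad g\in\Ns,\qquad\operatorname{div}_\kk w=0,\qquad\|w\|_{H^1}\le C\|u\|_\Vs .
\]
The map $u\mapsto w$ from $\Vs$ to $\Hs$ is thus in $S_{3,\infty}$. If $u\perp\Ns$, then $\|u\|\le\|w\|$. Since $A$ vanishes on $\Ns$, this proves (W).

Again let $u\in\Vs\ominus\ker H$. By \eqref{eq:ext}, $\Delta_\kk w=au$ in $D^c$. Lemma \ref{lem:sv} shows that the maps $u\mapsto\Theta w$ and $u\mapsto P_\Ns\chi_{m'}w$, for all $m'$, belong to $S_{2,\infty}$. Put $\rho(u)=\sum_{m'}\|P_\Ns\chi_{m'}w\|$. We claim that
\begin{equation}\label{eq:grad}
\|g\|\le C\big(\rho(u)+\|Hu\|_\Vs\big).
\end{equation}
Write $g=g_0+g_1$ with $g_0\in\Ns_0=\Ns\cap\ker H$ and $g_1\in\Ns\ominus\Ns_0$. From $0=\ip{u}{g_0}=\ip{w}{g_0}+\|g_0\|^2$ we get $\|g_0\|\le\rho(u)$. Since $D$ is Lipschitz, the extension theorem gives $\chi_m\Ns=\nabla_\kk H^1(D)$, and this space is closed by Rellich's theorem. Hence $\|g_1\|\le C\|\chi_mg_1\|$. Finally,
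\[
\|\chi_mg_1\|^2=b^{-1}\ip{Hu}{g_1}_\Vs-\ip{\chi_mw}{g_1}\le\big(b^{-1}\|Hu\|_\Vs+\rho(u)\big)\|g_1\| ,
\]
and \eqref{eq:grad} follows.

As $\rho(u)\le C\|w\|$, we obtain
\[
\|H^{1/2}u\|_\Vs=b^{1/2}\|\chi_mu\|\le C\big(\|w\|+\|Hu\|_\Vs\big).
\]
On $\ran E(r_*,\infty)$ we have $\|Hu\|_\Vs\le r_*^{-1/2}\|H^{1/2}u\|_\Vs$, so the last term can be absorbed if $r_*$ is large. Therefore $H^{1/2}E(r_*,\infty)\in S_{3,\infty}$, and $HE(r_*,\infty)\in S_2$. By \eqref{eq:grad},
\[
\|\Theta u\|\le\|\Theta w\|+C\rho(u)+C\|Hu\|_\Vs ,
\]
which shows that $\Theta JE(r_*,\infty)\in S_{2,\infty}$.
\end{proof}

\begin{thm}\label{thm:crystal}
Let $n\le3$, and assume that the poles are simple, distinct, and regular. Regularity is automatic if only one of the materials is dispersive. Then {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:rat} hold for {\rm(S)} and {\rm(M)}, for every Bloch vector. Moreover:
\begin{itemize}
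\item[(i)] For {\rm(S)}, the root vectors of $\As$ form an unconditional basis with parentheses of the energy space, with $\ker\As$ as one block.
\item[(ii)] For {\rm(M)}, $\Es=\ran Q_0\dotplus\ker Q_0$. The part of $\As$ in $\ran Q_0$ is bounded, and its spectrum contains no pole. The root vectors for all remaining eigenvalues form an unconditional basis with parentheses of $\ker Q_0$.
\item[(iii)] In both cases, for every $x\in\Es$, the series $e^{-it\As}x=\sum_ke^{-it\As}Q_kx$ converges in the energy norm, unconditionally and uniformly in $t\ge0$.
\end{itemize}
\end{thm}
\begin{proof}
If only one material is dispersive, all $B_{m\ell}$ have the same kernel, so the poles are regular. By Lemma \ref{lem:adm}, Theorem \ref{thm:rat} applies. For (S), the operator $A$ has compact resolvent, which gives (i). Part (ii) restates \eqref{eq:exp}, and (iii) follows from \eqref{eq:exp} because $\|e^{-it\As}\|\le1$.
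\end{proof}

\begin{rem}
For (S) with $n\le2$, Corollary \ref{cor:2d} also covers arbitrary bounded measurable oscillator strengths $b_\ell(x)\ge0$, with no condition on interfaces.
\end{rem}

\begin{rem}
Convergence is proved for groups of modes, not for single modes. Double poles and poles that are not regular are not treated. For (M), the subspace $\ran Q_0$ carries all essential spectrum other than the poles, namely the static and plasmonic spectrum. The latter can fill curves when the interface has corners; see the discussion in \cite{FM22}. We make no claim about expansions inside this subspace.
\end{rem}

\end{document}
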